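\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OB}{\Omega_{\mathrm{B}}}
\newcommand{\udim}{\overline{\dim}_B}
\newcommand{\ldim}{\underline{\dim}_B}

\begin{document}

\title[Computing arbitrary features of spectra]{On the computation of arbitrary features of spectra of bounded operators}
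\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many successive limits are needed to compute $\cQ(\Sp(A))$ from the matrix of a bounded operator $A$, for every function $\cQ$ from the compact subsets of the plane to a separable metric space. For non-constant $\cQ$, this Solvability Complexity Index (SCI) is the Borel level of $\cQ$ in one explicit non-Hausdorff topology, increased by one when the decay of the rows and columns of $A$ is unknown. Earlier classifications treated one feature at a time, and the sharp results on fractal dimensions assumed self-adjointness. For general bounded operators we find that the Hausdorff and lower box-counting dimensions of the spectrum need exactly four limits, and the upper box-counting and Assouad dimensions need five. Deciding whether the box-counting dimension exists needs six, and no finite number suffices for the packing dimension. No non-constant feature can be computed in two. The lower bounds hold in every model of computation. They rest on a construction of operators with prescribed spectra whose entries reveal as little about the spectrum as is possible.
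\end{abstract}

\maketitle

\section{Introduction}

Let $\cQ$ be a quantity attached to compact subsets of $\C$, such as a radius, a measure, a dimension, or the answer to a yes/no question. We study the following problem.

\begin{quote}
\emph{How many successive limits does an algorithm need in order to obtain $\cQ(\Sp(A))$ from the matrix of an arbitrary bounded operator $A$ on $l^2(\N)$?}
\end{quote}

We answer this for every $\cQ$ with values in a separable metric space. The answer is a topological invariant of $\cQ$, and finding it requires no operator theory.

\subsubsection*{\textbf{Earlier classifications:}}
The smallest number of limits that solves a problem is its Solvability Complexity Index (SCI). A.~Hansen \cite{Han} introduced it and computed spectra of bounded operators in three limits. J.~Ben-Artzi, M.~Colbrook, A.~Hansen, O.~Nevanlinna and M.~Seidel \cite{BCHNS} showed that three are necessary, and that the number drops to two when the off-diagonal decay (the dispersion) is known.

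The closest work to ours is that of M.~Colbrook \cite{Col}. It classifies a list of geometric features, including the spectral radius, capacity and Lebesgue measure and, for self-adjoint operators, the Hausdorff and box-counting dimensions. Its lower bounds come from embedding suitable combinatorial problems into the features on the list. M.~Colbrook, M.~Embree and J.~Fillman \cite{CEF} separated the upper and lower box-counting dimensions and treated further notions of size, again for self-adjoint operators. Spectral types are classified in \cite{CC}. Links between the SCI and the Baire or Weihrauch hierarchies appear in \cite{Col,NP,Sorg}. These links concern functions of the input data, and do not say how hard a given function of the \emph{spectrum} is.

\subsubsection*{\textbf{The problems solved in this paper:}}
We give the compact subsets of $\C$ a topology in which a set is close to $K$ if it lies in a small neighbourhood of $K$ and meets every component of that neighbourhood. The \emph{level} of $\cQ$ is the least $\ell$ for which preimages of open sets under $\cQ$ are $\Sigma^0_\ell$ in this topology. Table~\ref{tab} summarises the results.

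\begin{enumerate}
\item[(i)] \emph{All features.} A non-constant feature of level $\ell$ has SCI equal to $\ell$ when the dispersion is known, and $\ell+1$ when it is not. Moreover $\ell\geq2$ always. We also characterise when the last limit can be made monotone. For these two classes of operators, this recovers the indices found in \cite{BCHNS,Col} for the spectrum and for its radius, capacity and measure.
\item[(ii)] \emph{Fractal dimensions without self-adjointness.} A footnote in \cite{Col} states, without details, that the self-adjoint algorithms extend to general operators at the cost of one more limit. We show that the Hausdorff dimension needs no extra limit. The box-counting dimension, when it exists, does need one. The upper box-counting dimension needs two.
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Feature of the spectrum}&\textbf{Self-adjoint,}&\textbf{All bounded,}&\textbf{All bounded,}\\
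&\textbf{known dispersion}&\textbf{known dispersion}&\textbf{entries only}\\
\hline\hline
Non-constant, of level $\ell$& &$\mathrm{SCI}_G=\ell$&$\mathrm{SCI}_G=\ell+1$\\ \hline
Hausdorff dimension&$\Sigma^A_3$ \cite{Col}&$\Sigma^A_3$&$\Sigma^A_4$\\ \hline
Lower box-counting dimension&$\Sigma^A_3$ \cite{CEF}&$\Sigma^A_3$&$\Sigma^A_4$\\ \hline
Box-counting dimension (if it exists)&$\Pi^A_2$ \cite{Col}&$\Sigma^A_3$&$\Sigma^A_4$\\ \hline
Upper box-counting dimension&$\Pi^A_2$ \cite{CEF}&$\Pi^A_4$&$\Pi^A_5$\\ \hline
Assouad dimension& &$\Pi^A_4$&$\Pi^A_5$\\ \hline
Does the box-counting dimension exist?& &$\Pi^A_5$&$\Pi^A_6$\\ \hline
Packing dimension& &$\mathrm{SCI}_G=\infty$&$\mathrm{SCI}_G=\infty$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The last two columns are proved in Corollary~\ref{cor:level} and Theorem~\ref{thm:dim}. A subscript counts limits, and none can be lowered in any model of computation.}
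\label{tab}
\end{table}

\subsubsection*{\textbf{The method:}}
The main step is an inverse spectral construction (Proposition~\ref{prop:real}). We are given a description of a compact set $K$ that becomes available only after one or two limits. We must write down, entry by entry, an operator with spectrum exactly $K$. The difficulty is that no point of $K$ is known when an entry has to be fixed, so every eigenvalue must remain movable.

We first use D.~Herrero's theorem on limits of nilpotent operators \cite{Her} to obtain all compact subsets of a square as spectra of subsums of one absolutely convergent series of operators. We then build operators with spectrum $\{0\}$ or $\{1\}$, where the choice is hidden behind one or two limits. These act as commuting switches for the terms of the series, on an infinite tensor product. A Baire category argument of a known kind \cite{Vau,SR,dB} turns an algorithm for the resulting operators into a Borel description of $\cQ$. The idea of proving SCI lower bounds through the Baire hierarchy is from \cite{Col}.

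\subsubsection*{\textbf{Outline of paper:}}
Definitions are in \S\ref{sec:def} and the results are stated in \S\ref{sec:main}. The descriptive set theory is collected in \S\ref{sec:prelim}, and the operators are built in \S\ref{sec:op}. The general classification is proved in \S\ref{sec:class} and applied to dimensions in \S\ref{sec:dim}.

\section{The SCI Hierarchy and the Component Topology}\label{sec:def}

\subsection{Towers of algorithms}
We follow \cite{BCHNS,Col}. A computational problem $\{\Xi,\Omega,\cM,\Lambda\}$ consists of a map $\Xi$ from a set $\Omega$ to a metric space $\cM$, and a set $\Lambda$ of complex-valued functions on $\Omega$, called evaluations. A \emph{general algorithm} is a map $\Gamma:\Omega\to\cM$ together with finite non-empty sets $\Lambda_\Gamma(A)\subset\Lambda$. It must satisfy $\Gamma(B)=\Gamma(A)$ and $\Lambda_\Gamma(B)=\Lambda_\Gamma(A)$ whenever $A$ and $B$ agree on $\Lambda_\Gamma(A)$. Evaluations are read exactly and may be processed in any way. A \emph{tower of height $k$} is a family of general algorithms with
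$$
\Xi(A)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\ldots,n_1}(A)\qquad(A\in\Omega).
$$
The least height is $\mathrm{SCI}_G$, and $\Delta^G_{k+1}$ is the class of problems with $\mathrm{SCI}_G\leq k$. If $\cM\subset\mathbb{R}$, the problem is in $\Sigma^G_k$ (respectively $\Pi^G_k$) if it has a tower of height $k$ whose last limit is attained from below (respectively above). The superscript $A$ replaces $G$ when one machine produces all the $\Gamma_{n_k,\ldots,n_1}$ using finitely many arithmetic operations and comparisons.

\subsection{Operators and evaluations}
Let $\OB=\mathcal{B}(l^2(\N))$ and let $P_n$ be the projection onto $\mathrm{span}\{e_1,\ldots,e_n\}$. The set $\Lambda_1$ consists of the matrix entries of $A$, and $\Lambda_2$ of those of $A$, $A^*A$ and $AA^*$. An input in $\Omega_f$ is an operator $A\in\OB$ together with a function $f:\N\to\N$, $f(n)>n$, and a rational null sequence $\{c_n\}$, such that
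\begin{equation}\label{eq:disp}
\max\{\|(I-P_{f(n)})AP_n\|,\|P_nA(I-P_{f(n)})\|\}\leq c_n .
\end{equation}
The numbers $f(n)$ and $c_n$ are then added to the evaluations. We assign a \emph{depth} $d$ to each setting:
$$
d=1\ \text{ for }(\Omega_f,\Lambda_1),\ (\Omega_f,\Lambda_2),\ (\OB,\Lambda_2);\qquad\quad d=2\ \text{ for }(\OB,\Lambda_1).
$$

Let $\cK$ be the set of non-empty compact subsets of $\C$. A \emph{feature} is a map $\cQ:\cX\to\cM$, where $\emptyset\neq\cX\subset\cK$ and $\cM$ is a separable metric space. We write $\cP_d(\cQ)$ for the problem of computing $\cQ(\Sp(A))$, for inputs with $\Sp(A)\in\cX$, in any one of the settings of depth $d$.

\subsection{The component topology}
A \emph{region} is a non-empty finite union of bounded open axis-parallel rectangles with rational vertices. For a region $U$ put
$$
[U]=\{K\in\cK:K\subset U\text{ and }K\text{ meets every component of }U\}.
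$$
Write $V\prec U$ if $\overline V\subset U$ and $V$ meets every component of $U$. This implies $[V]\subset[U]$. Covering $K$ by small squares that meet it gives the following fact.
\begin{itemize}
\item[(R)] For $K\in\cK$, $\epsilon>0$ and finitely many regions $U_i$ with $K\in[U_i]$, there is a region $V$ in the $\epsilon$-neighbourhood of $K$ such that $K\in[V]$ and $V\prec U_i$ for all $i$.
\end{itemize}
Hence the sets $[U]$ form a countable base of a topology on $\cK$, which we call the \emph{component topology}. We use it throughout unless we say otherwise. It is coarser than the topology of the Hausdorff metric. The sets $\{K:K\subset O\}$, with $O\subset\C$ open, are open in it, so it is $T_0$. It expresses the classical fact that a norm-small perturbation can shrink a spectrum but cannot remove a separated part of it \cite{New}.

As this topology is not metrisable, we use V.~Selivanov's form of the Borel hierarchy \cite{Sel}. The $\Sigma^0_1$ sets are the open sets. The $\Sigma^0_{k+1}$ sets are the countable unions $\bigcup_n(E_n\setminus E_n')$ with $E_n,E_n'\in\Sigma^0_k$. The $\Pi^0_k$ sets are the complements of $\Sigma^0_k$ sets. On metrisable spaces these are the usual classes, and on a subspace they consist of the traces of the classes of the whole space. A map is \emph{$\Sigma^0_k$-measurable} if preimages of open sets are $\Sigma^0_k$.

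A family of subsets of $\cX$, indexed by integers or rationals, is \emph{effectively} $\Sigma^0_1$ if a Turing machine, given the index, enumerates regions $U$ such that the sets $[U]\cap\cX$ have the required union. It is effectively $\Sigma^0_{k+1}$ if it has the above form with $E_n,E'_n$ effectively $\Sigma^0_k$, where $n$ is a further index.

\section{Main Results: The Classification of Features of Spectra}\label{sec:main}

\subsection{Arbitrary features}

\begin{theorem}[Classification of all features]\label{thm:main}
Let $\cQ:\cX\to\cM$ be a feature, $d\in\{1,2\}$ and $k\in\N$.
\begin{enumerate}
\item[(i)] $\cP_d(\cQ)\in\Delta^G_{k+d}$ if and only if $\cQ$ is $\Sigma^0_k$-measurable.
\item[(ii)] Let $\cM$ be $\{0,1\}$ or an interval $[0,b]$ with $b\in\N$. Then $\cP_d(\cQ)\in\Sigma^G_{k+d}$ if and only if $\{\cQ>q\}$ is $\Sigma^0_k$ for all rational $q\geq0$. Likewise, $\cP_d(\cQ)\in\Pi^G_{k+d}$ if and only if $\{\cQ<q\}$ is $\Sigma^0_k$ for all such $q$.
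\item[(iii)] If the family of sets in (ii) is effectively $\Sigma^0_k$, then $\cP_d(\cQ)$ lies in $\Sigma^A_{k+d}$, respectively $\Pi^A_{k+d}$.
\end{enumerate}
\end{theorem}

The \emph{level} $\ell(\cQ)$ is the least $k$ for which $\cQ$ is $\Sigma^0_k$-measurable, or $\infty$ if there is none.

\begin{corollary}\label{cor:level}
If $\cQ:\cK\to\cM$ is not constant, then $\ell(\cQ)\geq2$ and
$$
\mathrm{SCI}_G(\cP_d(\cQ))=\ell(\cQ)+d-1 .
$$
Thus, for every non-constant feature on $\cK$, not knowing the dispersion costs exactly one limit, and at least three limits are needed on $(\OB,\Lambda_1)$.
\end{corollary}

\begin{remark}[Earlier results]
The identity map from $\cK$ to $\cK$ with the Hausdorff metric has level $2$. Indeed, for open $O$ the set $\{K\subset O\}$ is open and $\{K\cap O\neq\emptyset\}$ is a countable union of closed sets. This gives the indices $2$ and $3$ of \cite{BCHNS}. The radius, capacity and Lebesgue measure are monotone and continuous along decreasing sequences of compact sets. For them $\{\cQ<q\}$ is therefore open, and the level is again $2$, in agreement with \cite{Col}. Disconnectedness is also an open condition, so deciding whether the spectrum is connected has $\mathrm{SCI}_G=d+1$.\hfill$\boxtimes$
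\end{remark}

\begin{remark}[Scope]\label{rem:scope}
In $\Omega_f$ the function $f$ is part of the input. The proof gives one function $f_0$ such that Theorem~\ref{thm:main} also holds for each fixed $f\geq f_0$. We do not know whether it holds for tridiagonal operators. Nor does it describe the self-adjoint class, where exact evaluations behave differently: a self-adjoint operator with a one-point spectrum reveals that point in its first entry. Finally, we claim no converse to (iii).\hfill$\boxtimes$
\end{remark}

\subsection{Fractal dimensions}
We write $\dim_H$, $\ldim$, $\udim$, $\dim_A$ and $\dim_P$ for the Hausdorff, lower and upper box-counting, Assouad and packing dimensions \cite{Fal,Fra}, viewed as maps $\cK\to[0,2]$. The box-counting dimension $\dim_B$ is defined on the set where $\ldim=\udim$. Let $\chi_B:\cK\to\{0,1\}$ be the indicator function of that set.

\begin{theorem}[Dimensions of spectra of general operators]\label{thm:dim}
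For $d=1,2$,
\begin{align*}
&\Delta^G_{2+d}\not\ni\cP_d(\cQ)\in\Sigma^A_{2+d}&&\text{for }\cQ=\dim_H,\ \ldim,\ \dim_B,\\
&\Delta^G_{3+d}\not\ni\cP_d(\cQ)\in\Pi^A_{3+d}&&\text{for }\cQ=\udim,\ \dim_A,\\
&\Delta^G_{4+d}\not\ni\cP_d(\chi_B)\in\Pi^A_{4+d}.
\end{align*}
The problem $\cP_d(\dim_P)$ has no tower of finite height.
\end{theorem}

The lower bound for $\dim_H$ already follows from the self-adjoint case in \cite{Col}. The statement on $\dim_P$ combines Theorem~\ref{thm:main} with a theorem of P.~Mattila and R.~D.~Mauldin \cite{MM}. In the Hausdorff metric the other dimensions are all of Baire class $2$ \cite{MM,Fra}, so that metric does not detect the differences between them seen here.

\section{Mathematical Preliminaries: Names of Compact Sets}\label{sec:prelim}

Let $\cN=\N^\N$ and $\cC=\{0,1\}^\N$, with the product topologies. For a finite word $\sigma$, let $|\sigma|$ be its length and $\cN_\sigma$ the set of sequences that extend it. We write $\sqsubseteq$ for ``is an initial segment of'', and $p|n$ for the first $n$ terms of $p$. We use the following form of the Lebesgue--Hausdorff--Banach theorem \cite[Theorems 24.3 and 24.10]{Kec}.

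\begin{theorem}\label{thm:LHB}
Let $Z\subset\cN$, let $\cM$ be a separable metric space and let $r\in\N$. A map $Z\to\cM$ is $\Sigma^0_{r+1}$-measurable if and only if it is an $r$-fold iterated pointwise limit of continuous maps.
\end{theorem}

Fix $M\in\N$ and let $U_\emptyset$ be the square $\{|\mathrm{Re}\,z|<M,\ |\mathrm{Im}\,z|<M\}$. Given $U_\sigma$, let $U_{\sigma1},U_{\sigma2},\ldots$ list all regions $V\prec U_\sigma$. We regard $p\in\cN$ as a name of the compact set
$$
\pi(p)=\bigcap_n\overline{U_{p|n}}.
$$

\begin{lemma}\label{lem:names}
The map $\pi:\cN\to\cK$ is continuous, and $\pi(\cN_\sigma)=[U_\sigma]$ for every $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma=p|n$. Then $\pi(p)\subset\overline{U_{p|n+1}}\subset U_\sigma$. Each component $W_n$ of $U_\sigma$ starts a sequence of components $W_m$ of $U_{p|m}$ with $\overline{W_{m+1}}\subset W_m$. Their intersection is a non-empty subset of $W_n\cap\pi(p)$. So $\pi(p)\in[U_\sigma]$. Conversely, repeated use of (R) extends $\sigma$ to a name of any $K\in[U_\sigma]$. Finally, if $\pi(p)\in[U]$, then $U_{p|n}\prec U$ for large $n$, and so $\pi(\cN_{p|n})\subset[U]$.
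\end{proof}

Identify $\cN$ with $\N^{\N\times\N}$. Let $Z_1$ be the set of arrays $y$ all of whose rows are eventually constant, and define $J:Z_1\to\cN$ by $J(y)_j=\lim_sy_{j,s}$. Put $Z_2=J^{-1}(Z_1)$. By Theorem~\ref{thm:LHB}, the iterate $J^d:Z_d\to\cN$ is $\Sigma^0_{d+1}$-measurable.

The next lemma uses R.~Vaught's category transform \cite{Vau}. Its first step is an instance of results of J.~Saint Raymond \cite{SR} and M.~de Brecht \cite{dB}. Its second is a form of jump inversion; compare \cite{dB2}. We include the proofs.

\begin{lemma}[Descent]\label{lem:descent}
Let $E\subset\cX\subset\cK$, $k\in\N$ and $d\in\{1,2\}$. If $(\pi\circ J^d)^{-1}(E)$ is a $\Sigma^0_{k+d}$ subset of $(\pi\circ J^d)^{-1}(\cX)$, then $E\cap[U_\emptyset]$ is a $\Sigma^0_k$ subset of $\cX$.
\end{lemma}

\begin{proof}
Say that $\widehat S$ \emph{represents} $S$ along a map if $\widehat S$ contains every value whose fibre lies in $S$, and no value whose fibre misses $S$.

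\textbf{Step 1:} \emph{Every $S\in\Sigma^0_k(\cN)$ is represented along $\pi$ by a $\Sigma^0_k$ subset of $[U_\emptyset]$.} Since the topology is $T_0$, each fibre $Y_K=\pi^{-1}(K)$ is a countable intersection of sets $\pi^{-1}([U])$ and complements of such sets. It is thus $G_\delta$, and hence Polish. For a Borel set $S$ put
$$
S^\sigma=\{K\in[U_\emptyset]:S\cap\cN_\sigma\cap Y_K\text{ is non-meagre in }Y_K\}.
$$
If $S$ is open, then $S^\sigma=\pi(S\cap\cN_\sigma)$ is open by Lemma~\ref{lem:names}. A Borel subset of $Y_K$ is non-meagre exactly when it is comeagre in some non-empty set $\cN_\rho\cap Y_K$, and this set is non-empty exactly when $K\in[U_\rho]$. So if $S=\bigcup_n(\cN\setminus S_n)$, then
$$
S^\sigma=\bigcup_n\bigcup_{\rho\sqsupseteq\sigma}\big([U_\rho]\setminus S_n^\rho\big).
$$
By induction on $k$, $S\in\Sigma^0_k$ implies $S^\sigma\in\Sigma^0_k$. Take $\widehat S=S^\emptyset$.

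\textbf{Step 2:} \emph{Every $S\in\Sigma^0_{k+1}(\cN)$ is represented along $J$ by a $\Sigma^0_k$ set.} Let $\mathcal{W}$ be the Polish space of sequences $w=(w_1,w_2,\ldots)$ of finite words, with the product of the discrete topologies. Below, $O$ and $O'$ range over the basic open sets obtained by fixing finitely many initial terms of $w$. Let $y(p,w)$ be the array whose $j$th row is $w_j$ followed by $p_j,p_j,\ldots$. Then $J(y(p,w))=p$. Put
$$
S^O=\{p\in\cN:\{w\in O:y(p,w)\in S\}\text{ is non-meagre}\}.
$$
If $O'$ fixes $w_1,\ldots,w_m$, the closure of $y(p,O')$ consists of all arrays with certain prescribed first $m$ rows. It depends only on $p|m$. Hence $\{p:y(p,O')\subset F\}$ is open whenever $F$ is closed. If $S=\bigcup_nF_n$ with $F_n$ closed, the Baire category theorem shows that
$$
S^O=\bigcup_n\bigcup_{O'\subset O}\{p:y(p,O')\subset F_n\},
$$
which is open. This is the case $k=1$. If $S=\bigcup_n(\cN\setminus S_n)$, then $S^O=\bigcup_n\bigcup_{O'\subset O}(\cN\setminus S_n^{O'})$ as in Step 1, and induction applies. Take $\widehat S=S^{\mathcal{W}}$.

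To finish, extend $(\pi\circ J^d)^{-1}(E)$ to a $\Sigma^0_{k+d}$ subset of $\cN$. Apply Step 2 $d$ times, and then Step 1. At each stage, every fibre that lies over $\cX$ is contained in the current set or disjoint from it, according to whether it lies over $E$. The final set therefore has trace $E\cap[U_\emptyset]$ on $\cX$.
\end{proof}

Let $\cC_1\subset\cC$ consist of the zero sequence, and $\cC_2\subset\cC$ of the sequences with infinitely many $1$'s. The following facts are standard.

\begin{lemma}\label{lem:elem}
Let $Z\subset\cN$ and $d\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Every $\Sigma^0_{d+1}$ subset of $Z$ is a countable disjoint union of $\Pi^0_d$ subsets.
\item[(b)] Every $\Pi^0_d$ subset of $Z$ is the preimage of $\cC_d$ under a continuous map $Z\to\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Open sets are disjoint unions of clopen sets. A union of $\Pi^0_d$ sets $F_n$ is the disjoint union of the sets $F_n\setminus\bigcup_{m<n}F_m$. Each of these is the intersection of $F_n$ with a $\Sigma^0_d$ set, and we decompose the latter by induction.

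(b) For a closed set $F$, let $x_s(y)=1$ exactly when $\cN_{y|s}$ misses $F$. For $\bigcap_nO_n$ with $O_n$ open and decreasing, let $l_s(y)$ be the largest $n\leq s$ with $\cN_{y|s}\cap Z\subset O_n$, or $0$ if there is none. Let $x_s(y)=1$ exactly when $l_s(y)>l_{s-1}(y)$.
\end{proof}

\section{Proofs Concerning Operators with Prescribed Spectra}\label{sec:op}

This section is devoted to the following proposition. The integer $M$ and the map $\pi$ are as in \S\ref{sec:prelim}.

\begin{proposition}[Realisation]\label{prop:real}
Fix a setting of depth $d$. Let $Z\subset\cN$ and let $h:Z\to\cN$ be $\Sigma^0_{d+1}$-measurable. Then there are inputs $A(y)$, $y\in Z$, such that $\Sp(A(y))=\pi(h(y))$ and every evaluation of $A(y)$ is a locally constant function of $y$.
\end{proposition}

\subsection{A series whose subsums have prescribed spectra}

\begin{theorem}[Herrero \cite{Her}; see also \cite{Had}]\label{thm:her}
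A normal operator on a separable infinite-dimensional Hilbert space, whose spectrum is connected and contains $0$, is a norm limit of nilpotent operators.
\end{theorem}

For a region $U$, let $\Theta_U$ be a diagonal operator whose entries are the points of $U\cap(\mathbb{Q}+i\mathbb{Q})$, each repeated infinitely often. Its spectrum is $\overline U$. The next lemma is in the spirit of the approximation theorems of C.~Apostol and B.~Morrel \cite{AM}.

\begin{lemma}\label{lem:sim}
If $V\prec U$, then every operator similar to $\Theta_U$ is a norm limit of operators similar to $\Theta_V$.
\end{lemma}

\begin{proof}
It suffices to approximate $\Theta_U$ itself. It is unitarily equivalent to $\Theta_V\oplus\bigoplus_W\Theta_W$, where $W$ runs over the components of $U$. Fix $W$, a point $\lambda\in V\cap W$ and $\epsilon>0$. By Theorem~\ref{thm:her} there is $Q$ with $Q^m=0$ for some $m$ and $\|\Theta_W-\lambda-Q\|<\epsilon$. Choose distinct rational points $\mu_1,\ldots,\mu_m\in V$ within $\epsilon$ of $\lambda$. Let $B_W$ be the sum of $Q$ and the operator that acts as $\mu_j$ on $\ker Q^j\ominus\ker Q^{j-1}$. Then $\|B_W-\Theta_W\|<2\epsilon$.

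Since $B_W-\mu_j$ maps $\ker Q^j$ into $\ker Q^{j-1}$, we have $\prod_j(B_W-\mu_j)=0$. So $B_W$ is similar to a diagonal operator with entries among the $\mu_j$. Hence $\Theta_V\oplus\bigoplus_WB_W$ is similar to $\Theta_V$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $\mathcal{T}$ be the set of finite words in a countable alphabet. Let $V_\sigma$, $\sigma\in\mathcal{T}$, be regions with $V_{\sigma a}\prec V_\sigma$ for every letter $a$. Then there are $C_\sigma\in\OB$ with $\sum_\sigma\|C_\sigma\|<\infty$ such that, for every infinite word $\omega$,
$$
\Sp\Big(\sum_{\sigma\sqsubseteq\omega}C_\sigma\Big)=\bigcap_n\overline{V_{\omega|n}}.
$$
\end{lemma}

\begin{proof}
Fix $\eta_\sigma>0$ with $\sum_\sigma\eta_\sigma<\infty$. We choose operators $B_\sigma$ similar to $\Theta_{V_\sigma}$ inductively, starting from $B_\emptyset=\Theta_{V_\emptyset}$. Given $B_\sigma$, upper semicontinuity of the spectrum provides $r_\sigma>0$ such that every operator within $r_\sigma$ of $B_\sigma$ has its spectrum within $1/(|\sigma|+1)$ of $\overline{V_\sigma}$. By Lemma~\ref{lem:sim} we can choose $B_{\sigma a}$ so that $C_{\sigma a}=B_{\sigma a}-B_\sigma$ satisfies
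$$
\|C_{\sigma a}\|\leq\min\Big\{\eta_{\sigma a},\ 2^{-|\sigma|-1}\min_{\rho\sqsubseteq\sigma}r_\rho\Big\}.
$$
Put $C_\emptyset=B_\emptyset$. The subsum along $\omega$ is $B=\lim_nB_{\omega|n}$, and $\|B-B_{\omega|n}\|\leq r_{\omega|n}$ for every $n$. As the compact sets $\overline{V_{\omega|n}}$ decrease, $\Sp(B)$ lies in their intersection. Conversely, a point of the intersection lies in every $\Sp(B_{\omega|n})$. It therefore lies in $\Sp(B)$, because the non-invertible operators form a closed set.
\end{proof}

\subsection{Switches}
We first show that any piece of a weighted shift can be completed to a matrix with spectrum $\{1\}$, with a bound on the norm that does not depend on the piece.

\begin{lemma}\label{lem:chain}
Let $w_0,\ldots,w_{m-1}\in(0,1]$. There is a matrix $R$ with $\Sp(R)=\{1\}$ and $\|R\|\leq3$, and orthonormal vectors $u_0,\ldots,u_m$, such that
$$
Ru_j=w_ju_{j+1},\qquad R^*u_{j+1}=w_ju_j\qquad(0\leq j<m).
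$$
\end{lemma}

\begin{proof}
Choose $N>m$ and equal numbers $w_m=\cdots=w_{N-1}\in(0,3]$ with $\prod_{j<N}w_j=2^N$. This is possible because the required common value tends to $2$ as $N\to\infty$.

\textbf{Step 1:} \emph{A chain with constant weights.} Let $\phi(\zeta)=(2\zeta+1)/(2+\zeta)$, an automorphism of the unit disc with $\phi(0)=1/2$. Integrals below are over the unit circle with normalised measure. By a change of variables, the positive continuous function $t=|\phi'|\,|2+\zeta|^{-2N}$ satisfies
\begin{equation}\label{eq:mom}
\int\phi^n\,|2+\zeta|^{2N}\,t=\delta_{n,0}\qquad(|n|\leq N).
\end{equation}
These are finitely many continuous linear conditions on a real continuous function $t$. A dense subspace of a normed space is dense in every closed affine subspace of finite codimension. So some positive trigonometric polynomial $t$ also satisfies \eqref{eq:mom}. By the Fej\'er--Riesz theorem, $t=|g|^2$ for a polynomial $g$.

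The functions $u_j=\phi^j(2+\zeta)^Ng$, $0\leq j\leq N$, are polynomials of degree at most $N+\deg g$. By \eqref{eq:mom} they are orthonormal in $L^2$ of the circle. Let $R_0$ be the compression of multiplication by $2\phi$ to the polynomials of degree at most $N+\deg g$. In the monomial basis it is triangular with diagonal $2\phi(0)=1$. Also $\|R_0\|\leq2$ and $R_0u_j=2u_{j+1}$ for $j<N$. It follows that $R_0^*u_{j+1}=2u_j$, since $\|R_0^*u_{j+1}-2u_j\|^2\leq4-8+4=0$.

\textbf{Step 2:} \emph{Changing the weights.} Let $H_1=\mathrm{span}\{u_0,\ldots,u_{N-1}\}$ and $H_2=\mathrm{span}\{u_1,\ldots,u_N\}$. Then $R_0$ maps $H_1$ onto $H_2$ and $H_1^\perp$ into $H_2^\perp$. Let $S$ multiply $u_j$ by $2^{-j}w_0\cdots w_{j-1}$, and act as the identity on $(H_1+H_2)^\perp$. It fixes $u_0$ and $u_N$, so it is the identity on $H_1^\perp$ and on $H_2^\perp$. Therefore $R=SR_0S^{-1}$ agrees with $R_0$ on $H_1^\perp$, and $Ru_j=w_ju_{j+1}$ for $j<N$. Thus $R$ is the orthogonal sum of maps $H_1\to H_2$ and $H_1^\perp\to H_2^\perp$, each of norm at most $3$. The formula for $R^*$ follows.
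\end{proof}

\begin{lemma}\label{lem:ext}
Let $F$ be a nilpotent matrix and $\epsilon\in(0,1]$. There is a matrix
$$
E=\begin{pmatrix}F&X\\Y&G\end{pmatrix}\quad\text{with}\quad\Sp(E)=\{1\},\quad\|X\|,\|Y\|\leq\epsilon,\quad\|G\|\leq3,\quad XY=XGY=0.
$$
\end{lemma}

\begin{proof}
Suppose first that $F$ is one Jordan block of size $r$. Apply Lemma~\ref{lem:chain} with $m=r+2$, with $w_1=w_{r+1}=\epsilon$, and with the other weights equal to $1$. Take $E=R$, split along $\mathrm{span}\{u_2,\ldots,u_{r+1}\}$ and its complement. The first corner is $F$, and
$$
Xv=\epsilon\langle v,u_1\rangle u_2,\qquad Yv=\epsilon\langle v,u_{r+1}\rangle u_{r+2}.
$$
Then $XY=0$ because $u_{r+2}\perp u_1$. Also $XGY=0$ because $\langle Ru_{r+2},u_1\rangle=\langle u_{r+2},u_0\rangle=0$.

Direct sums handle any nilpotent matrix $F'$ in Jordan form. If $F=SF'S^{-1}$, apply the result to $F'$ with a sufficiently small $\epsilon$ and conjugate by $S\oplus I$.
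\end{proof}

\begin{lemma}[Switches]\label{lem:switch}
For $d=1,2$ there is a map $T:\cC\to\OB$ with $\|T(x)\|\leq11$ such that
$$
\Sp(T(x))=\{0\}\ \text{ if }x\in\cC_d,\qquad\Sp(T(x))=\{1\}\ \text{ otherwise}.
$$
For $d=1$, the vectors $T(x)e_j$ and $T(x)^*e_j$ are locally constant in $x$, and constant when $j=1$. For $d=2$, each entry $\langle T(x)e_j,e_i\rangle$ is locally constant in $x$, and constant when $i=j=1$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} $d=1$. We work on $l^2(\mathbb{Z})$, and relabel the basis at the end so that $e_0$ comes first. The shift $T_\infty e_j=2^{-|j|}e_{j+1}$ is quasinilpotent, since $\|T_\infty^k\|\leq2^{-(k^2-1)/4}$. For $n\in\N$, apply Lemma~\ref{lem:chain} to the weights $2^{-|j|}$, $-n-1\leq j\leq n$. Let $T_n$ be unitarily equivalent to the direct sum of $R$ and an infinite identity, with the vectors $u_j$ placed at $e_{-n-1},\ldots,e_{n+1}$. Then $\Sp(T_n)=\{1\}$, and
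$$
T_ne_j=T_\infty e_j,\qquad T_n^*e_j=T_\infty^*e_j\qquad(|j|\leq n).
$$
Put $T(x)=T_n$ if the first $1$ of $x$ is in position $n$, and $T(0)=T_\infty$. Then $T(x)e_j$ and $T(x)^*e_j$ depend only on $x_1,\ldots,x_{|j|}$.

\textbf{Step 2:} $d=2$, \emph{construction}. We define nilpotent matrices $F_k$, each a leading corner of the next. The matrix $F_k$, and the choices made from it, depend only on $x$ up to its $(k-1)$th $1$. Start with the $1\times1$ matrix $F_1=0$ and with $\epsilon_0=1$. Given $F_k$, put
$$
\rho_k=\max\Big\{k+10k^2,\ \sup_{|z|\geq1/k}\|(F_k-z)^{-1}\|\Big\},\qquad\epsilon_k=\min\Big\{\frac{\epsilon_{k-1}}2,\frac1{4\rho_k}\Big\}.
$$
Let $E_k$, with blocks $X_k,Y_k,G_k$, be given by Lemma~\ref{lem:ext} for $F_k$ and $\epsilon_k$. If $x$ has exactly $k-1$ entries equal to $1$, stop and put $T(x)=E_k\oplus I$. Otherwise let $s_k$ be the position of the $k$th $1$, let $G=G_k\oplus I_{s_k}$, and put
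$$
N_k=\begin{pmatrix}G&I\\-G^2&-G\end{pmatrix}=\begin{pmatrix}I\\-G\end{pmatrix}\begin{pmatrix}G&I\end{pmatrix},\qquad F_{k+1}=\begin{pmatrix}F_k&X_k'\\Y_k'&N_k\end{pmatrix},
$$
where $X_k'$ and $Y_k'$ are $X_k$ and $Y_k$ padded with zeros. Then $N_k^2=0$ and $\|N_k\|\leq10$. For $z\neq0$,
$$
X_k'(z-N_k)^{-1}Y_k'=z^{-1}X_kY_k+z^{-2}X_kG_kY_k=0.
$$
Hence $\det(z-F_{k+1})=\det(z-F_k)\det(z-N_k)$, and $F_{k+1}$ is nilpotent. It has $E_k\oplus I_{s_k}$ as a leading corner. If the construction never stops, let $T(x)$ be the infinite matrix with leading corners $F_k$.

\textbf{Step 3:} $d=2$, \emph{verification}. In both cases $T(x)$ differs from a block diagonal operator of norm at most $10$ by an operator of norm at most $\sum_{k\geq1}\epsilon_k\leq1$. If the construction stops, then $\Sp(T(x))=\{1\}$. If it does not, then for every $k$,
$$
\big\|T(x)-F_k\oplus N_k\oplus N_{k+1}\oplus\cdots\big\|\leq\sum_{j\geq k}\epsilon_j\leq\frac1{2\rho_k}.
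$$
For $|z|\geq1/k$ the resolvent of this direct sum has norm at most $\rho_k$, because $(z-N_j)^{-1}=z^{-1}+z^{-2}N_j$. So $\Sp(T(x))\subset\{|z|<1/k\}$ for all $k$, and $\Sp(T(x))=\{0\}$.

Finally, suppose that exactly $k-1$ of $x_1,\ldots,x_s$ equal $1$. Whether or not a further $1$ occurs, the leading $s\times s$ corner of $T(x)$ is that of $E_k\oplus I$. So it depends only on $x_1,\ldots,x_s$. The first entry is always $0$.
\end{proof}

\subsection{Attaching the switches to the series}
For a countable set $\mathcal{T}$, let $\mathcal{H}=\bigotimes_{\sigma\in\mathcal{T}}l^2(\N)$ be the Hilbert space with orthonormal basis $\bigotimes_\sigma e_{j_\sigma}$, where $j_\sigma=1$ for all but finitely many $\sigma$. For $S\in\OB$, let $S^{(\sigma)}$ act as $S$ on the factor $\sigma$ and as the identity on the others.

\begin{lemma}\label{lem:tensor}
Suppose that $\sum_\sigma\|C_\sigma\|<\infty$, $\|S_\sigma\|\leq L$ and $\Sp(S_\sigma)=\{b_\sigma\}$. Then
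$$
A=\sum_\sigma C_\sigma\otimes S_\sigma^{(\sigma)}\ \text{ on }l^2(\N)\otimes\mathcal{H}\qquad\text{and}\qquad B=\sum_\sigma b_\sigma C_\sigma\ \text{ on }l^2(\N)
$$
have the same spectrum.
\end{lemma}

\begin{proof}
The operators $Q_\sigma=(S_\sigma-b_\sigma)^{(\sigma)}$ commute, are quasinilpotent, and have norm at most $2L$. We have $A=B\otimes I+\sum_\sigma C_\sigma\otimes Q_\sigma$.

Let $z\notin\Sp(B)$. Then $A-z=((B-z)\otimes I)(I+W)$, where $W=\sum_\sigma D_\sigma\otimes Q_\sigma$ and $D_\sigma=(B-z)^{-1}C_\sigma$. Choose a finite set $\mathcal{F}\subset\mathcal{T}$ and numbers $\theta_\sigma>0$, equal to $2L$ outside $\mathcal{F}$, such that $\sum_\sigma\theta_\sigma\|D_\sigma\|\leq1/2$. By quasinilpotence there is $\kappa\geq1$ with $\|Q_\sigma^n\|\leq\kappa\theta_\sigma^n$ for all $\sigma\in\mathcal{F}$ and $n\geq0$. Since the $Q_\sigma$ commute,
$$
\|Q_{\sigma_1}\cdots Q_{\sigma_n}\|\leq\kappa^{|\mathcal{F}|}\theta_{\sigma_1}\cdots\theta_{\sigma_n}.
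$$
Expanding $W^n$ gives $\|W^n\|\leq\kappa^{|\mathcal{F}|}2^{-n}$. So $I+W$ is invertible and $z\notin\Sp(A)$.

Let $z\in\Sp(B)$. Passing to adjoints if necessary, we may assume that $B-z$ is not bounded below. Let $\mathcal{F}$ be finite and $\epsilon>0$. A quasinilpotent operator is not bounded below, so there is a unit product vector $\xi\in\mathcal{H}$ with $\|Q_\sigma\xi\|\leq\epsilon$ for all $\sigma\in\mathcal{F}$. For a unit vector $v$,
$$
\|(A-z)(v\otimes\xi)\|\leq\|(B-z)v\|+\epsilon\sum_{\sigma\in\mathcal{F}}\|C_\sigma\|+2L\sum_{\sigma\notin\mathcal{F}}\|C_\sigma\|.
$$
The right-hand side can be made arbitrarily small, so $z\in\Sp(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
\textbf{Step 1:} \emph{The operator.} Let $\mathcal{T}$ be the set of finite words in the alphabet $\N^2$. For $\sigma=((i_1,t_1),\ldots,(i_n,t_n))$ put $V_\sigma=U_{(i_1,\ldots,i_n)}$, and let $C_\sigma$ be given by Lemma~\ref{lem:series}.

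By Lemma~\ref{lem:elem}(a), the set $\{y\in Z:h(y)_n=i\}$ is a disjoint union of $\Pi^0_d$ sets $Y_{n,i,t}$, $t\in\N$. Let $\omega(y)$ be the infinite word whose $n$th letter is the unique pair $(i,t)$ with $y\in Y_{n,i,t}$. Then $\bigcap_n\overline{V_{\omega(y)|n}}=\pi(h(y))$. Each set $\{y:\sigma\sqsubseteq\omega(y)\}$ is a finite intersection of $\Pi^0_d$ sets. By Lemma~\ref{lem:elem}(b), there are continuous maps $x^\sigma:Z\to\cC$ such that $x^\sigma(y)\in\cC_d$ if and only if $\sigma\sqsubseteq\omega(y)$. With $T$ from Lemma~\ref{lem:switch}, define
\begin{equation}\label{eq:A}
A(y)=\sum_{\sigma\in\mathcal{T}}C_\sigma\otimes\big(I-T(x^\sigma(y))\big)^{(\sigma)}.
\end{equation}
We view this as an element of $\OB$ through a fixed enumeration of the product basis. The spectrum of $I-T(x^\sigma(y))$ is $\{1\}$ if $\sigma\sqsubseteq\omega(y)$, and $\{0\}$ otherwise. Lemmas~\ref{lem:tensor} and~\ref{lem:series} give
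$$
\Sp(A(y))=\Sp\Big(\sum_{\sigma\sqsubseteq\omega(y)}C_\sigma\Big)=\pi(h(y)).
$$

\textbf{Step 2:} \emph{The evaluations.} Let $d=2$ and fix two basis vectors. The term $\sigma$ in \eqref{eq:A} contributes to the corresponding entry of $A(y)$ through a single entry of $T(x^\sigma(y))$. For all but finitely many $\sigma$ this is the $(1,1)$ entry, which is constant. The remaining finitely many contributions are locally constant in $y$.

Let $d=1$ and fix one basis vector $e$. In the same way, all but finitely many terms of $A(y)e$ and $A(y)^*e$ are constant, and the others are locally constant. So every evaluation in $\Lambda_2$ is locally constant. This argument also applies if the $x^\sigma$ are treated as independent variables, ranging over the compact space $\cC^{\mathcal{T}}$. Each row and column of \eqref{eq:A} therefore takes only finitely many values in $l^2(\N)$. Hence one function $f$ satisfies \eqref{eq:disp} with $c_n=1/n$ for all $y$. We supply these constant data with $A(y)$.
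\end{proof}

The function $f$ just obtained does not depend on $Z$ or $h$. Multiplying the construction for $M=1$ by $M$, and taking $c_n=M/n$, makes it independent of $M$ too. This is the function $f_0$ of Remark~\ref{rem:scope}.

\section{Proofs Concerning Arbitrary Features}\label{sec:class}

Fix a setting $(\Omega,\Lambda)$ of depth $d$ and enumerate $\Lambda=\{\lambda_j\}$. Let $\nu(A)\in\cN$ be a coded list of the integers $\lfloor2^m\mathrm{Re}\,\lambda_j(A)\rfloor$ and $\lfloor2^m\mathrm{Im}\,\lambda_j(A)\rfloor$, for $j,m\in\N$. The map $\nu$ is injective, and each term is found from one evaluation by arithmetic operations and comparisons. We call a statement about $A$ and some integer parameters a \emph{$\Sigma_r$ statement} if it has the form $\exists m_r\forall m_{r-1}\cdots R$, with $r$ alternating quantifiers over $\N$, where a Turing machine with oracle $\nu(A)$ decides $R$.

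\begin{lemma}\label{lem:upper}
``$\,\Sp(A)\in[U]$'' is a $\Sigma_{d+1}$ statement about $A$ and the region $U$.
\end{lemma}

\begin{proof}
As in \cite{Han}, we use $\gamma(z)=\|(A-z)^{-1}\|^{-1}$, set equal to $0$ on $\Sp(A)$. This function is continuous and tends to infinity with $|z|$. For rational $z$ and $q$, we have $\gamma(z)<q$ if and only if some finitely supported rational vector $v$ satisfies
$$
\|(A-z)v\|<q\|v\|\qquad\text{or}\qquad\|(A-z)^*v\|<q\|v\|.
$$
With $\Lambda_2$, the squares of the left-hand sides are finite linear combinations of evaluations and constants. In $\Omega_f$, inserting $P_{f(n)}$ changes these norms by at most $c_n\|v\|$ once $v=P_nv$. So for $d=1$ they can be computed to any accuracy, and ``$\gamma(z)<q$'' is a $\Sigma_1$ statement. For $d=2$, the first inequality says that there is a rational $q'<q$ with $\|P_n(A-z)v\|\leq q'\|v\|$ for all $n$, and similarly for the second. So ``$\gamma(z)<q$'' is a $\Sigma_d$ statement in both cases.

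It now suffices to show that $\Sp(A)\in[U]$ if and only if, for some $m\in\N$,
\begin{enumerate}
\item[(a)] $\gamma(z)\geq1/m$ for all rational $z\notin U$, and
\item[(b)] every component of $U$ contains a rational $z$ with $\gamma(z)<1/m$.
\end{enumerate}
Necessity follows from the stated properties of $\gamma$. Conversely, the rational points are dense in $\C\setminus U$, which is a finite union of closed rational rectangles (possibly degenerate or unbounded). So (a) gives $\gamma\geq1/m$ on $\C\setminus U$, and $\Sp(A)\subset U$. Suppose that a component $W$ of $U$ missed $\Sp(A)$. The resolvent would be holomorphic near $\overline W$, with norm at most $m$ on $\partial W$. The maximum principle would then contradict (b).
\end{proof}

By induction on $k$, if $E\subset\cK$ is $\Sigma^0_k$, then $\{\nu(A):\Sp(A)\in E\}$ is a $\Sigma^0_{k+d}$ subset of $\nu(\Omega)$. In the same way, membership of $\Sp(A)$ in an effectively $\Sigma^0_k$ family is a $\Sigma_{k+d}$ statement.

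\begin{proof}[Proof of Theorem \ref{thm:main}]
Restrict $\Omega$ to the inputs with spectrum in $\cX$, and put $\Xi=\cQ\circ\Sp$ and $r=k+d$. A locally constant function of $\nu(A)$ is a general algorithm. Indeed, we can read the terms of $\nu(A)$ in order until they first determine the value.

\textbf{Step 1:} \emph{Sufficiency in (i).} If $\cQ$ is $\Sigma^0_k$-measurable, then $\Xi\circ\nu^{-1}$ is $\Sigma^0_r$-measurable on $\nu(\Omega)$. By Theorem~\ref{thm:LHB} it is an iterated limit of continuous maps indexed by $(n_{r-1},\ldots,n_1)$. Every open cover of a subset of $\cN$ is refined by a clopen partition. So each of these maps is uniformly within $1/n_1$ of a locally constant one. The latter form a tower of height $r-1$.

\textbf{Step 2:} \emph{Sufficiency in (ii), and (iii).} We treat $\Sigma$; the case of $\Pi$ is symmetric. Let $\cM=[0,b]$ and enumerate its rational points as $q_1,q_2,\ldots$. By hypothesis,
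$$
\Xi(A)>q_i\iff\exists m_r\,\forall m_{r-1}\cdots R(i,m_r,\ldots,m_1,\nu(A)),
$$
where $R$ is locally constant in $\nu(A)$. Under the hypothesis of (iii), a single Turing machine decides $R$. Define
$$
\Gamma_{n_r,\ldots,n_1}(A)=\max\{q_i:i\leq n_r\text{ and }\exists m_r\leq n_r\ \forall m_{r-1}\leq n_{r-1}\cdots R\},
$$
with $\max\emptyset=0$. For $j=1,\ldots,r-1$ in turn, only finitely many values of the outer variables occur. So the output is eventually constant in $n_j$, and taking the limit removes the bound on $m_j$. The resulting sequence in $n_r$ increases to $\Xi(A)$. If $\cM=\{0,1\}$, we instead output the truth value of the bounded form of ``$\Xi(A)>1/2$''.

\textbf{Step 3:} \emph{Necessity.} Fix $M$, and let $Z=(\pi\circ J^d)^{-1}(\cX)$. Apply Proposition~\ref{prop:real} with $h=J^d$. It gives inputs $A(y)\in\Omega$, $y\in Z$, with $\Xi(A(y))=\cQ(\pi(J^d(y)))$.

Let $\Gamma$ be a general algorithm and $y_0\in Z$. The finitely many evaluations in $\Lambda_\Gamma(A(y_0))$ are constant near $y_0$, and hence so is $\Gamma(A(y))$. By Theorem~\ref{thm:LHB}, any $(r-1)$-fold iterated limit of general algorithms therefore gives a $\Sigma^0_r$-measurable function of $y$.

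Suppose that $\cP_d(\cQ)\in\Delta^G_r$, and let $E=\cQ^{-1}(O)$ with $O\subset\cM$ open. We have just shown that $(\pi\circ J^d)^{-1}(E)$ is $\Sigma^0_r$ in $Z$. Suppose instead that $\cP_d(\cQ)\in\Sigma^G_r$, and let $E=\{\cQ>q\}$. Then $\Xi=\sup_n\Gamma_n$, where each $\Gamma_n$ is an $(r-1)$-fold limit of general algorithms. So $(\pi\circ J^d)^{-1}(E)=\bigcup_n\{y:\Gamma_n(A(y))>q\}$ is again $\Sigma^0_r$. The case of $\Pi^G_r$ is symmetric.

In each case Lemma~\ref{lem:descent} shows that $E\cap[U_\emptyset]$ is $\Sigma^0_k$ in $\cX$. The sets $[U_\emptyset]$ cover $\cK$ as $M$ varies, so $E$ is $\Sigma^0_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Suppose that $\cQ$ is continuous, and let $D$ be a closed disc containing $K\in\cK$. If $D\in[U]$, then $U$ is connected, and so $K\in[U]$. Thus $\cQ(K)$ lies in every neighbourhood of $\cQ(D)$, that is, $\cQ(K)=\cQ(D)$. Any two compact sets lie in a common disc, so $\cQ$ is constant. Hence $\ell(\cQ)\geq2$ for non-constant $\cQ$, and the formula follows from Theorem~\ref{thm:main}(i).
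\end{proof}

\section{Proofs Concerning Dimensions of Spectra}\label{sec:dim}

No operators appear in this section. For the lower bounds we need continuous maps $x\mapsto K(x)$ from $\cC$ to $\cK$. If every $K(x)$ is connected, it is enough to check upper semicontinuity: whenever $K(x)$ lies in an open set, so does $K(x')$ for $x'$ near $x$. Indeed, $K(x)\in[U]$ then forces $U$ to be connected.

Partition $\N$ into infinite sets $\N_2,\N_3,\ldots$. For $n\in\N_m$ put $\delta_n=2^{-n!}$ and define the \emph{comb of type $m$}
$$
L_n=\{j\delta_n+it:j=0,1,\ldots,\delta_n^{-1},\ 0\leq t\leq\delta_n^{1-1/m}\}.
$$
Its height is at most $\delta_n^{1/2}$. So for each $I\subset\N$, the set $K_I=[0,1]\cup\bigcup_{n\in I}L_n$ is compact and connected.

\begin{lemma}\label{lem:comb}
We have $\ldim K_I=1$ and $\udim K_I=1+1/m$, where $m$ is the least index for which $I\cap\N_m$ is infinite, and $m=\infty$ if there is none.
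\end{lemma}

\begin{proof}
We cover by closed squares of side $\delta\leq1$. Let $L_n$ have type $\mu$. If $\delta\leq\delta_n$, covering its teeth one at a time takes at most $4\delta^{-1}\delta_n^{-1/\mu}$ squares. If $\delta\geq\delta_n$, it lies in a rectangle with sides $1$ and $\delta^{1-1/\mu}$. In both cases $4\delta^{-1-1/\mu}$ squares suffice. The segment $[0,1]$ and all combs of height at most $\delta$ are together covered by $2/\delta$ squares. At most $2\log_2(1/\delta)$ combs are higher than $\delta$.

Let $2\leq m'\leq m$ be finite. The combs in $K_I$ of type less than $m'$ form finitely many segments. The bounds above then give $\udim K_I\leq1+1/m'$. On the other hand, a comb $L_n$ of type $m$ contains at least $\delta_n^{-1-1/m}$ points at mutual distance at least $\delta_n$. Together with $[0,1]\subset K_I$, this proves the formula for $\udim$.

For $\ldim$, take $\delta=\delta_{n+1}^{1/2}\leq\delta_n$. The combs $L_j$ with $j>n$ have height at most $\delta$. Each of the others needs at most $4\delta^{-1}\delta_n^{-1/2}=4\delta^{-1-1/(n+1)}$ squares. So $(4n+2)\delta^{-1-1/(n+1)}$ squares cover $K_I$. Letting $n\to\infty$ gives $\ldim K_I=1$.
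\end{proof}

\begin{lemma}\label{lem:code}
Let $Y_2,Y_3,\ldots$ be $\Pi^0_3$ subsets of $\cC$. There are sets $I(x)\subset\N$ such that $x\mapsto K_{I(x)}$ is continuous, and $I(x)\cap\N_m$ is infinite if and only if $x\in Y_m$. If $Y_m=\emptyset$, we may take $I(x)\cap\N_m=\emptyset$.
\end{lemma}

\begin{proof}
Write $Y_m$ as a decreasing intersection of $\Sigma^0_2$ sets, all empty if $Y_m$ is empty. By Lemma~\ref{lem:elem}(a), split each of them into countably many disjoint closed sets. List all these closed sets as $F_n$, $n\in\N_m$. A point lies in infinitely many of them if and only if it lies in $Y_m$. Put $I(x)=\{n:x\in F_n\}$. Given $x$ and $n_0$, every $x'$ near $x$ satisfies $I(x')\cap\{1,\ldots,n_0\}\subset I(x)$. Then $K_{I(x')}$ lies within $\delta_{n_0}^{1/2}$ of $K_{I(x)}$, which proves upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
\textbf{Step 1:} \emph{Upper bounds.} Below, $s$ and $q'$ range over positive rationals and $c$ over $\N$.

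Let $O_{s,c}$ be the set of $K$ covered by finitely many open rational squares whose sides $a_i$ satisfy $\sum_ia_i^s<1/c$. Discarding the squares that miss $K$ shows that this family is effectively open. The $s$-dimensional Hausdorff measure of $K$ vanishes if and only if $K\in O_{s,c}$ for all $c$.

Let $\mathsf{n}_j(K)$ be the number of closed dyadic squares of side $2^{-j}$ that meet $K$. For $0\leq i\leq j$, let $\mathsf{n}_{i,j}(K)$ be the largest number of these inside one dyadic square of side $2^{-i}$. An upper bound on either count holds for $K$ if and only if it holds for $\overline U$, for some region $U$ with $K\in[U]$. So such bounds define effectively open families. The definitions of the dimensions give
\begin{align*}
\dim_HK>q&\iff\exists s>q\ \exists c:\ K\notin O_{s,c},\\
\ldim K>q&\iff\exists s>q\ \exists c\ \forall j\geq c:\ \mathsf{n}_j(K)>2^{js},\\
\udim K<q&\iff\exists s<q\ \exists c\ \forall j:\ \mathsf{n}_j(K)\leq c\,2^{js},\\
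\dim_AK<q&\iff\exists s<q\ \exists c\ \forall i\leq j:\ \mathsf{n}_{i,j}(K)\leq c\,2^{(j-i)s}.
\end{align*}
The first two are countable unions of closed conditions, and are effectively $\Sigma^0_2$. The second also covers $\dim_B$ on its domain. The last two are effectively $\Sigma^0_3$. Finally, $\chi_B(K)=0$ if and only if there are rationals $0\leq q<q'$ such that $\ldim K\leq q$ and $\udim K\geq q'$. This is effectively $\Sigma^0_4$. Theorem~\ref{thm:main}(iii) now gives all the upper bounds.

\textbf{Step 2:} \emph{Lower bounds for $\dim_H$, $\ldim$ and $\dim_B$.} For $x\in\cC$ let
$$
K(x)=\Big\{a+it:0\leq a\leq1,\ 0\leq t\leq\big(1+\textstyle\sum_jx_j\big)^{-1}\Big\},
$$
with $1/\infty=0$. This map is upper semicontinuous with connected values, and hence continuous. All three dimensions of $K(x)$ equal $1$ if $x\in\cC_2$, and $2$ otherwise. By the Baire category theorem, $\cC_2$ is not $\Sigma^0_2$. So none of the three features is $\Sigma^0_2$-measurable, and Theorem~\ref{thm:main}(i) applies.

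\textbf{Step 3:} \emph{Lower bounds for $\udim$ and $\dim_A$.} The Borel hierarchy on $\cC$ is strict \cite[Theorem 22.4]{Kec}. Choose $Y_2\in\Pi^0_3\setminus\Sigma^0_3$, and apply Lemma~\ref{lem:code} with $Y_m=\emptyset$ for $m>2$. If $x\notin Y_2$, then $K_{I(x)}$ is a finite union of segments, and both dimensions equal $1$. If $x\in Y_2$, then $\dim_AK_{I(x)}\geq\udim K_{I(x)}=3/2$ by Lemma~\ref{lem:comb}. So neither feature is $\Sigma^0_3$-measurable.

\textbf{Step 4:} \emph{Lower bound for $\chi_B$.} Choose $Y\in\Sigma^0_4\setminus\Pi^0_4$ and write $Y=\bigcup_{m\geq2}Y_m$ with $Y_m\in\Pi^0_3$. By Lemmas~\ref{lem:comb} and~\ref{lem:code}, $\chi_B(K_{I(x)})=1$ if and only if $x\notin Y$. Since $\cC\setminus Y$ is not $\Sigma^0_4$, the feature $\chi_B$ is not $\Sigma^0_4$-measurable.

\textbf{Step 5:} \emph{Packing dimension.} Mattila and Mauldin \cite{MM} proved that $\dim_P$ is not a Borel function on $\cK$ with the Hausdorff metric. The component topology is coarser, so $\dim_P$ is not $\Sigma^0_k$-measurable for any $k$. By Theorem~\ref{thm:main}(i), no tower of finite height exists.
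\end{proof}

\end{document}
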